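\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=31mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\OK}{\mathcal O}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\dd}{\mathbf d}
\newcommand{\xx}{\mathbf x}
\newcommand{\Nm}{\operatorname{Nm}}

\title[An elementary proof of the cube-full density deficit]
{An Elementary Proof of the Density Deficit for Sums of Three Cube-Full Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ denote the cube-full positive integers. Beyer de Ryke showed that
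the upper relative density of $\F+\F+\F$ in a suitable reduced residue class
is as small as one pleases. This settles the infinitude part of Erd\H{o}s
Problem \#940 for $r=3$. We give a short proof which does without
Chebotarev's theorem, cubic characters and Davenport's lattice-point
principle. It rests on the first two moments of a cubic exponential sum and
on Euler's argument for the divergence of $\sum1/p$, carried out in a number
field.
\end{abstract}

\maketitle

\section{Introduction}

A positive integer is $r$-full if every prime that divides it does so at
least $r$ times; in particular, $1$ is $r$-full. For $r\geq3$, Erd\H{o}s
\cite[p.~33]{Erdos1976} raised the question whether the sums of at most $r$
such numbers omit infinitely many integers. This is part of Problem \#940 in
Bloom's list \cite{Bloom940}. Beyer de Ryke \cite{BdR2026}, whose paper
recounts the history, answered it for $r=3$ by proving
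Theorem~\ref{thm:main} below. Our purpose is to give a simpler proof of that
theorem.

Let $\F\subset\N=\{1,2,\ldots\}$ consist of the $3$-full, or cube-full,
numbers, and let $\R_3=\F+\F+\F$. The elements of $\R_3$ in a residue class
are counted by
\[
 \R_3(X;a,M)=\#\{n\in\R_3:n\leq X,\ n\equiv a\pmod M\}.
\]

\begin{theorem}[Beyer de Ryke]\label{thm:main}
Given $\varepsilon>0$, one can find a modulus $M\geq1$ and an integer $a$
coprime to $M$ for which
\[
 \limsup_{X\to\infty}\frac MX\,\R_3(X;a,M)\leq\varepsilon.
\]
\end{theorem}

\begin{corollary}
The sums of one, two or three cube-full numbers omit a subset of $\N$ of
positive lower density.
\end{corollary}

\begin{proof}
In the class supplied by the theorem for $\varepsilon=1/2$, the integers
outside $\R_3$ form a set of lower density at least $1/(2M)$. By
\eqref{eq:Fcount} below, only $O(X^{2/3})$ of its elements up to $X$ are sums
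of one or two cube-full numbers.
\end{proof}

The choice of the residue class is taken from \cite{BdR2026}. One writes each
summand as $dx^3$, builds $M$ from primes $q$ modulo which all small
coefficients $d$ are cubes, and lets $a$ be a non-cube modulo each $q$. We
also take from that paper the control of the large coefficients, by means of
a weight $3^{\omega(d)}$ and an upper bound for $\sum_{q\mid M}1/q$. For a
single diagonal form, Ghidelli \cite{Ghidelli2019} had earlier multiplied
local deficits, at the zero class, to obtain long gaps between its values.

The simplification lies in the three estimates on which this construction
depends.
\begin{enumerate}
\item The local bounds come in \cite{BdR2026} from two computations with
cubic characters and their Gauss sums. We first make the congruence
homogeneous. Both bounds then follow from one inequality in three real
numbers, about which we need only $A+B+C=0$ and $A^2+B^2+C^2=6q$.
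\item The passage to integers uses in \cite{BdR2026} Davenport's
lattice-point principle and a second truncation of the coefficients. We count
in a box and apply dominated convergence, so no error terms are carried.
\item The primes are supplied in \cite{BdR2026} by the Chebotarev density
theorem. We prove what is needed directly, by observing that algebraic
integers with all conjugates close to a large integer generate distinct
ideals.
\end{enumerate}

The tools we substitute are classical. The numbers $A,B,C$ are Gauss's cubic
periods up to normalisation, and the zeros of diagonal cubic forms over finite
fields have been counted exactly; see Chowla, Cowles and Cowles
\cite{CCC1977} and Hong and Zhu \cite{HongZhu2021}. The statement about primes
is a well-known consequence of the pole of the Dedekind zeta function. Our
proof of it is Euler's, with a crude lower bound in place of Dedekind's
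asymptotic count of ideals. Voloch \cite{Voloch2000} gives another elementary
approach to split primes. None of these results is assumed here. From
algebraic number theory we use only the basic facts on rings of integers
listed at the start of Section~5.

\paragraph*{Outline of the paper.}
Section~2 introduces the coefficients and their weights. Section~3 proves the
local estimate, and Section~4 bounds the density in a residue class by a
weighted sum of local factors. In Section~5 we find the primes and deduce
Theorem~\ref{thm:main}. Section~6 records what has been used about cube-full
numbers.

Problem \#940 also asks whether the represented integers have density zero.
We do not address that question.

\section{Cube-full numbers and 4-full coefficients}

Let $\D$ be the set of all 4-full positive integers, and let $\omega(d)$
count the distinct primes dividing $d$.

\begin{lemma}\label{lem:coefficients}
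Each $n\in\F$ can be written as $dx^3$ with $d\in\D$ and $x\in\N$. Moreover,
\[
 H:=\sum_{d\in\D}3^{\omega(d)}d^{-1/3}<\infty.
\]
\end{lemma}

\begin{proof}
Take for $x$ the product of the primes whose exponent in $n$ is exactly $3$.
For the second claim, $H=\prod_p\bigl(1+3\sum_{j\geq4}p^{-j/3}\bigr)$, and
the factor at $p$ is $1+O(p^{-4/3})$.
\end{proof}

In particular,
\begin{equation}\label{eq:Fcount}
 \#(\F\cap[1,X])\leq\sum_{d\in\D}(X/d)^{1/3}\leq HX^{1/3}.
\end{equation}
We give a triple $\dd=(d_1,d_2,d_3)\in\D^3$ the weight
$w(\dd)=(d_1d_2d_3)^{-1/3}$, so that
\begin{equation}\label{eq:weights}
 \sum_{\dd\in\D^3}w(\dd)
 \leq\sum_{\dd\in\D^3}3^{\omega(d_1d_2d_3)}w(\dd)\leq H^3.
\end{equation}

\section{A local estimate}

Write $F_{\dd}(\xx)=d_1x_1^3+d_2x_2^3+d_3x_3^3$. For a prime $q$ and a
residue $u$ modulo $q$, the local density is
\[
 \rho_q(u;\dd)=q^{-2}\,\#\{\xx\in\Fq^3:F_{\dd}(\xx)=u\}.
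\]

\begin{lemma}\label{lem:local}
Let $q\equiv1\pmod3$ be prime and let $u\in\Fq^\times$ be a non-cube. Then
\[
 \rho_q(u;\dd)\leq
 \begin{cases}
  e^{-2/q}&\text{if $d_1,d_2,d_3$ are non-zero cubes modulo $q$},\\
  e^{7/q}&\text{if $q\nmid d_1d_2d_3$},\\
  3&\text{always}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Let $N=q^2\rho_q(u;\dd)$ be the number of solutions. If $q$ divides every
$d_j$, then $N=0$. If $q\nmid d_j$, each choice of the other two variables
leaves at most three values of $x_j$. This gives the last bound, and from now
on we assume $q\nmid d_1d_2d_3$.

The sum $S(s)=\sum_{x\in\Fq}e^{2\pi isx^3/q}$ is real, by the substitution
$x\mapsto-x$, and it does not change when $s$ is multiplied by a non-zero
cube. So $S(0)=q$, and on the three cosets of the cubes in $\Fq^\times$ it
takes the values
\[
 A=S(1),\qquad B=S(u),\qquad C=S(u^2).
\]
The equations $x^3=0$ and $x^3+y^3=0$ have $1$ and $3q-2$ solutions
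respectively. By orthogonality, $\sum_sS(s)=q$ and $\sum_sS(s)^2=q(3q-2)$.
Removing the term $s=0$ and dividing by $(q-1)/3$, we find
\[
 A+B+C=0,\qquad A^2+B^2+C^2=6q.
\]
Substituting $C=-A-B$ gives $A^2+AB+B^2=3q$, and also
\begin{align}
 A^3B+B^3C+C^3A&=-(A^2+AB+B^2)^2=-9q^2,\label{eq:mixed}\\
 A^4+B^4+C^4&=2(A^2+AB+B^2)^2=18q^2.\label{eq:fourth}
\end{align}

Now consider the form $F_{\dd}(\xx)+uy^3$ on $\Fq^4$. It vanishes at the
origin, and at the $(q-1)N$ distinct points $(t\xx,-t)$ with $t\neq0$ and
$F_{\dd}(\xx)=u$. Counting all its zeros by orthogonality, we obtain
\[
 1+(q-1)N\leq q^3+\frac{q-1}{3q}\,\Delta,
 \qquad
 \Delta=\sum_{s\in\{1,u,u^2\}}S(d_1s)S(d_2s)S(d_3s)S(us).
\]
Equivalently,
\begin{equation}\label{eq:N}
 N\leq q^2+q+1+\frac{\Delta}{3q}.
\end{equation}
If the $d_j$ are cubes, then $\Delta$ is the left side of \eqref{eq:mixed},
and \eqref{eq:N} gives $N\leq(q-1)^2\leq q^2e^{-2/q}$. In general, each of
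the four factors in $\Delta$ runs through $A,B,C$ in some order as $s$
varies. The inequality of arithmetic and geometric means therefore gives
$\Delta\leq A^4+B^4+C^4$. By \eqref{eq:fourth} and \eqref{eq:N},
$N\leq q^2+7q+1\leq q^2e^{7/q}$.
\end{proof}

\section{Counting in boxes}

As we want only an upper bound, we may replace the condition
$F_{\dd}(\xx)\leq X$ by a separate bound on each variable.

\begin{proposition}\label{prop:box}
For every squarefree $M$ and every integer $a$,
\[
 \limsup_{X\to\infty}\frac MX\,\R_3(X;a,M)
 \leq\sum_{\dd\in\D^3}w(\dd)\prod_{q\mid M}\rho_q(a;\dd),
\]
where $q$ runs over the prime divisors of $M$.
\end{proposition}

\begin{proof}
Let $R_{\dd}(X)$ count the $\xx\in\N^3$ in the box $x_j\leq(X/d_j)^{1/3}$,
$j=1,2,3$, that satisfy $F_{\dd}(\xx)\equiv a\pmod M$. By
Lemma~\ref{lem:coefficients},
\[
 \frac MX\,\R_3(X;a,M)\leq\sum_{\dd\in\D^3}\frac MX\,R_{\dd}(X).
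\]
By the Chinese remainder theorem, the congruence has
$M^2\prod_{q\mid M}\rho_q(a;\dd)$ solutions modulo $M$. For fixed $\dd$ and
$X\to\infty$, each of them has $(1+o(1))w(\dd)X/M^3$ lifts to the box. Hence
the term indexed by $\dd$ tends to $w(\dd)\prod_{q\mid M}\rho_q(a;\dd)$. For
every $X$ this term is at most $Mw(\dd)$, because the box contains at most
$w(\dd)X$ points of $\N^3$. Since $M$ is fixed and $\sum w(\dd)<\infty$,
dominated convergence completes the proof.
\end{proof}

\section{Proof of the main theorem}

It remains to find primes to which the first case of Lemma~\ref{lem:local}
applies. We use the following textbook facts about the ring of integers $\OK$
of a number field $K$ of degree $n$ \cite[Chapters~2 and~3]{Marcus2018}. The
ring has a $\mathbb Z$-basis of $n$ elements, and its non-zero ideals factor
uniquely into prime ideals. The norm $\Nm\mathfrak a=\#(\OK/\mathfrak a)$ is
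completely multiplicative, and $\Nm(\alpha\OK)=\prod_\sigma|\sigma\alpha|$
for $\alpha\neq0$, where $\sigma$ runs over the $n$ embeddings
$K\to\mathbb C$. Each non-zero prime ideal has norm $q^f$ for some rational
prime $q$ and some $f\geq1$, and at most $n$ of them belong to a given $q$.

\begin{lemma}\label{lem:primes}
For an integer $k\geq3$, let $P_k$ be the set of primes $q\equiv1\pmod3$
modulo which $1,2,\ldots,k$ are all non-zero cubes. Then
$\sum_{q\in P_k}1/q=\infty$.
\end{lemma}

\begin{proof}
Take $K=\mathbb Q(\zeta,\sqrt[3]2,\ldots,\sqrt[3]k)$ with
$\zeta=e^{2\pi i/3}$, and fix a $\mathbb Z$-basis $\theta_1,\ldots,\theta_n$
of $\OK$. For $Y\in\N$, consider the $\alpha\in\OK$ such that
\begin{equation}\label{eq:near}
 |\sigma\alpha-Y|<Y/3\qquad\text{for every }\sigma.
\end{equation}
If $c>0$ is small enough in terms of the basis, these include all
$Y+\sum_im_i\theta_i$ with integers $|m_i|\leq cY$. So there are at least
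$(cY)^n$ of them.

They generate distinct ideals. Indeed, if $\alpha\neq\beta$ both satisfy
\eqref{eq:near}, then
\[
 0<|\sigma(\alpha-\beta)|<2Y/3<|\sigma\beta|\qquad\text{for every }\sigma.
\]
Taking norms shows that $\beta$ does not divide $\alpha-\beta$, and so does
not divide $\alpha$. The norms of these ideals lie strictly between
$(2Y/3)^n$ and $(4Y/3)^n$, so their reciprocals add up to at least
$(3c/4)^n$. These ranges are disjoint for $Y=1,2,4,8,\ldots$, and unique
factorisation gives
\[
 \prod_{\mathfrak q}\Bigl(1-\frac1{\Nm\mathfrak q}\Bigr)^{-1}
 =\sum_{\mathfrak a\neq0}\frac1{\Nm\mathfrak a}=\infty,
\]
the product being over the non-zero prime ideals. Thus
$\sum_{\mathfrak q}1/\Nm\mathfrak q=\infty$.

The prime ideals of norm $q^f$ with $f\geq2$ contribute at most
$n\sum_qq^{-2}$ to this sum. Hence $\sum1/q$ diverges over the primes $q>k$
for which $\OK/\mathfrak q\cong\Fq$ for some $\mathfrak q$. Every such $q$
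lies in $P_k$. For $1\leq d\leq k$, the image of $\sqrt[3]d$ in $\Fq$ is a
cube root of the non-zero residue $d$. The image of $\zeta$ is a root of
$z^2+z+1$, so it has order $3$ as $q>3$, and therefore $q\equiv1\pmod3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T>0$ with $e^{-2T}H^3\leq\varepsilon/2$. By \eqref{eq:weights}, we can
then fix $k\geq3$ with
\begin{equation}\label{eq:k}
 e^{7(T+1)}\sum_{\substack{\dd\in\D^3\\ \max_jd_j>k}}
 3^{\omega(d_1d_2d_3)}w(\dd)\leq\frac\varepsilon2.
\end{equation}
Take primes from $P_k$ in increasing order until the sum of their reciprocals
reaches $T$, as it must by Lemma~\ref{lem:primes}. Their product $M$
satisfies
\[
 T\leq\sum_{q\mid M}\frac1q\leq T+1.
\]
The Chinese remainder theorem provides an integer $a$ which is a non-cube
modulo every prime $q\mid M$. In particular, $(a,M)=1$.

If $\max_jd_j\leq k$, the first bound of Lemma~\ref{lem:local} holds at every
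$q\mid M$. For any other $\dd$, we use the third bound at the primes dividing
$d_1d_2d_3$ and the second at the rest. This gives
\[
 \prod_{q\mid M}\rho_q(a;\dd)\leq
 \begin{cases}
  e^{-2T}&\text{if }\max_jd_j\leq k,\\
  e^{7(T+1)}\,3^{\omega(d_1d_2d_3)}&\text{otherwise}.
 \end{cases}
\]
Inserting these bounds into Proposition~\ref{prop:box} and using
\eqref{eq:weights} and \eqref{eq:k}, we arrive at
\[
 \limsup_{X\to\infty}\frac MX\,\R_3(X;a,M)
 \leq e^{-2T}H^3+\frac\varepsilon2\leq\varepsilon.\qedhere
\]
\end{proof}

\section{A remark on the coefficients}

Cube-full numbers enter the proof only through Lemma~\ref{lem:coefficients}.
Theorem~\ref{thm:main} therefore remains true, with $M$ squarefree, when $\F$
is replaced by $\{dx^3:d\in\D,\ x\in\N\}$ for any set $\D\subseteq\N$ such
that $\sum_{d\in\D}3^{\omega(d)}d^{-1/3}$ converges. This generality is also
implicit in \cite{BdR2026}.

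\end{document}
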